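\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pois}{\operatorname{Pois}}
\title[Percolative MDLA: a short proof]{Percolative MDLA: a short proof of the phase transition and of critical explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In this paper we give a short proof of the four theorems of Procaccia, Wang and Zhang on Percolative MDLA in $\Z^2$. For densities $\lambda<\lambda_c$ the aggregate grows at most linearly, and it has positive speed if also $\lambda>2/3$. For $\lambda>\lambda_c$ it engulfs an infinite cluster in finite time. At $\lambda_c$ it explodes although it engulfs only finite clusters. The main simplification is that the one-dimensional density profile ahead of the aggregate is concave. Together with the Hardy--Littlewood maximal inequality, this replaces the multiscale analysis of growth histories. One argument then gives explosion for all $\lambda\ge\lambda_c$.
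\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
In this paper we study Percolative multi-particle diffusion-limited aggregation (PMDLA), introduced by Procaccia, Wang and Zhang \cite{PWZ}. An aggregate sits in a Poisson cloud of random walks of density $\lambda$. Whenever a walk reaches its boundary, the aggregate engulfs the whole cluster of occupied sites containing that walk. The main result of \cite{PWZ} is that the planar process explodes in finite time exactly when $\lambda$ is at least the percolation threshold $\lambda_c$ of the cloud, the critical value included. We give a simpler proof of this result and of the accompanying growth bounds.

In classical MDLA sites are added one at a time. On $\Z$, the growth is diffusive for $\lambda<1$ by Kesten and Sidoravicius \cite{KS}, linear for $\lambda>1$ by Sly \cite{Sly}, and of order $t^{2/3}$ for $\lambda=1$ by Elboim, Nam and Sly \cite{ENS}.

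Lower bounds in both models face the same obstacle. A slow aggregate depletes the particles around it, and the depletion slows it further. Sly overcomes this by a multiscale scheme which repeatedly improves a lower bound on the entire growth history. The proofs of linear growth and of explosion in \cite{PWZ} all rest on a version of that scheme. Here we summarize the history by one number, a maximal function, and bound its moments directly.

\subsection{Model and notation}
Paths, circuits and connected sets refer to the nearest-neighbor graph on $\Z^2$, with adjacency $\sim$, graph distance $d$ and unit vectors $e_1,e_2$. For $S\subset\Z^2$, put $\partial^oS=\{x:d(x,S)=1\}$, and let $C(x,S)$ be the connected component of $x$ in $S$. Put $\Lambda_r=[-r,r]^2\cap\Z^2$ and $\Lambda_r(v)=v+\Lambda_r$. With $p_c$ the site percolation threshold of $\Z^2$, let $\lambda_c=-\log(1-p_c)$.

Start with independent $\Pois(\lambda)$ numbers of particles at the sites of $\Z^2$, moving as independent rate-one simple random walks. The initial aggregate is $\Ecal_0=C(0,O_0\cup\{0\})$, where $O_0$ is the occupied set at time $\tau_0=0$. When a site joins the aggregate, the particles on it are \emph{absorbed}. The other particles are \emph{free}.

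If $\Ecal_{\tau_k}$ is finite, the next \emph{update} occurs at the first time $\tau_{k+1}$ at which a free particle jumps to a site $w\in\partial^o\Ecal_{\tau_k}$. The aggregate then engulfs $C(w,O)$, where $O$ is the set of sites holding a free particle, the arrival site $w$ included. The process ends at the time $T_I\in[0,\infty]$ at which an infinite set is engulfed. The \emph{explosion time} $T$ equals $T_I$ if $T_I<\infty$, and $\lim_k\tau_k$ otherwise. For $t<T$ and $e\in\{\pm e_1,\pm e_2\}$, put
\[
K_t=\Ecal_t\cup\partial^o\Ecal_t,\qquad
R_t=\max_{x\in\Ecal_t}\|x\|_1,\qquad
h_e(t)=\max_{x\in\Ecal_t}x\cdot e,\qquad
H_t=\max_{x\in K_t}x_1=h_{e_1}(t)+1.
\]

\subsection{Main results}
We prove Theorems 1--4 of \cite{PWZ}, and keep their numbering. The first two concern subcritical densities.

\begin{theorem}\label{thm:upper}
For each $0<\lambda<\lambda_c$ there is a constant $C_\lambda<\infty$ such that, almost surely, $T=\infty$ and $\limsup_{t\to\infty}R_t/t\le C_\lambda$.
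\end{theorem}

\begin{theorem}\label{thm:linear}
For each $2/3<\lambda<\lambda_c$ there is a constant $v_\lambda>0$ such that, almost surely, $\liminf_{t\to\infty}h_e(t)/t\ge v_\lambda$ for all $e\in\{\pm e_1,\pm e_2\}$.
\end{theorem}

Above the threshold, the process ends by engulfing an infinite cluster.

\begin{theorem}\label{thm:super}
For $\lambda>\lambda_c$, almost surely $T=T_I<\infty$.
\end{theorem}

At the threshold, it ends by an accumulation of finite updates.

\begin{theorem}\label{thm:critical}
For $\lambda=\lambda_c$, almost surely $T<T_I=\infty$.
\end{theorem}

We work only in the plane, and do not treat the noncritical extension to $\Z^d$ in \cite[Corollary 5]{PWZ}.

\subsection{Related work}
No result on aggregation models is assumed below, but several ideas are borrowed. The conditional Poisson law of the free particles is credited to Kurtz in \cite{KS}, and is proved by time discretization in \cite{Pool,PWZ}. We instead use the first-entrance computation of \cite[Remark 2]{PWZ} as an induction step. The comparison with walks that stay ahead of the front, the exponential martingale in Lemma \ref{lem:barrier}, and the idea of counting sideways entrances are Sly's \cite{Sly}. From \cite{PWZ} we take the factor $3/2$ gained by sideways entrances, the weighted volume of Section \ref{sec:sub}, and the trapping by motionless particles in Section \ref{sec:super}. The mechanism of Section \ref{sec:critical} is also theirs: count contacts by Harris's inequality, then cross a thin depleted layer.

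The concavity in Lemma \ref{lem:concave} and the use of a maximal inequality appear to be new in this setting. They replace the waiting-time couplings, history profiles, amplification and recovery estimates of \cite[Section 4]{PWZ}. The maximal inequality itself is a version of that of Hardy and Littlewood \cite{HL}, and our proof is a queueing form of Riesz's rising sun argument \cite{Riesz}. We also do without the forcing event of \cite[Lemma 6.3]{PWZ}, a separate supercritical explosion trial, half-plane percolation, and uniqueness of the infinite cluster.

\subsection{Sketch of the proof ideas}
\emph{Conditional density.}
Given the history of the aggregate, the free particles are Poisson, with a density that solves the heat equation off $K_t$. This gives the rate of every possible update, and Theorem \ref{thm:upper} follows by comparison with subcritical percolation.

\emph{Forward growth.}
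Let $\ell_t$ be, roughly, the largest average time per advance of the front over intervals ending at $t$. Concavity shows that the front advances at rate at least $a/\ell_t$, where $a>1$ if $\lambda>2/3$. So the present waiting time is smaller than its own maximal function by a factor $a$. The constant in the one-sided $L^p$ maximal inequality tends to $1$ as $p\to\infty$, and this forces the high moments of $\ell$ to be bounded on average.

\emph{Explosion.}
When $\ell$ is bounded, the half-plane ahead of the front is almost undepleted. During the next unit of time, depletion in that half-plane is essentially confined to a thin layer around the aggregate. If $\lambda\ge\lambda_c$, an incursion of depth $V$ into the half-plane therefore grows by a constant factor at a rate polynomial in $V$. This gives a fixed chance of explosion, and the opportunity recurs infinitely often.

\subsection{Paper organization}
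The update rates and the percolation inputs are in Section \ref{sec:prelim}. Sections \ref{sec:sub} and \ref{sec:speed} prove Theorems \ref{thm:upper} and \ref{thm:linear}. Section \ref{sec:super} shows that $T=T_I$ for $\lambda>\lambda_c$. Section \ref{sec:critical} shows that $T<\infty$ for $\lambda\ge\lambda_c$, which completes Theorems \ref{thm:super} and \ref{thm:critical}.

\section{Preliminaries}\label{sec:prelim}
From now on we speed up time by a factor of $4$, so that a particle jumps to each neighbor at rate one. This affects only the values of $C_\lambda$ and $v_\lambda$. Let $\Pp_x$ be the law of such a walk $X$ started at $x$, and let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, on $\Z^2$ or on $\Z$. Positive constants $c,C$ depend at most on $\lambda$ and may vary from line to line.

Under $\Pp_q$, each site $x$ is open independently with probability $q(x)$. If $O$ is the open set, we write $C_w=C(w,O\cup\{w\})$ for the cluster of $w$ when $w$ is forced to be open.

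\subsection{The Kurtz density and the update rates}
For $t<T$, regard $(K_s)_{s\le t}$ as fixed and define
\[
u_t(x)=\lambda\Pp_x(X_s\notin K_{t-s}\text{ for }0\le s\le t),\qquad
q_t=1-e^{-u_t},\qquad
\beta_t(w)=\sum_{y\sim w}u_t(y).
\]
Then $0\le u_t\le\lambda$ and $u_t=0$ on $K_t$. By the Markov property, for $t_0\le t$,
\begin{equation}\label{eq:markov}
u_t(x)=\Ee_x\bigl[u_{t_0}(X_{t-t_0});\ X_s\notin K_{t-s}\text{ for }0\le s\le t-t_0\bigr].
\end{equation}
Thus $\partial_tu_t=\Delta u_t$ off $K_t$ between updates, and $u_t=u_{t-}\one_{K_t^c}$ at an update. Let $\Gcal_t$ be generated by $\Ecal_0$ and by the times, arrival sites and engulfed sets of the updates in $(0,t]$.

\begin{lemma}\label{lem:rates}
Up to time $T$, updates with arrival site $w\in\partial^o\Ecal_{t-}$ and engulfed set in a measurable family $\mathcal A$ have $(\Gcal_t)$-intensity $\beta_{t-}(w)\,\Pp_{q_{t-}}(C_w\in\mathcal A)$.
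\end{lemma}

\begin{proof}
We prove the following statement by induction on $k$, and find the intensity along the way.
\begin{quote}
Given $\Gcal_{\tau_k}$, if $\Ecal_{\tau_k}$ is finite, the future paths of the free particles form a Poisson process $\Pi$ with intensity $\nu=\sum_xu_{\tau_k}(x)\Pp_x$.
\end{quote}
For finite $S$, the event $\{\Ecal_0=S\}$ depends only on the particles starting in $S\cup\partial^oS$, and on this event none of them is free. This proves the case $k=0$.

Assume the statement for $k$ and shift $\tau_k$ to time $0$. Let $\zeta$ be the hitting time of $K=K_{\tau_k}$, and let $u_t$ evolve with $K$ held fixed. Reversibility and \eqref{eq:markov} give $\nu(\zeta>t,\ X_t=x)=u_t(x)$, and hence
\[
\nu(\zeta\in dt,\ X_\zeta=w)=\beta_t(w)\,dt,\qquad w\in\partial^o\Ecal_{\tau_k}.
\]
The next update is caused by the path of $\Pi$ with the smallest $\zeta$. Apply to this path the Mecke formula
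$\Ee\sum_{X\in\Pi}f(X,\Pi-\delta_X)=\int\Ee f(X,\Pi)\,\nu(dX)$, valid for $f\ge0$ \cite[Theorem 4.1]{LP}. It shows that the update occurs in $dt$ at $w$ with probability $e^{-\nu(\zeta\le t)}\beta_t(w)\,dt$. It also shows that, given $(t,w)$, the other paths have the law of $\Pi$ conditioned to have no point in $\{\zeta\le t\}$. They are therefore Poisson with intensity $\nu(\,\cdot\,;\zeta>t)$. By the Markov property, their continuations after $t$ are Poisson with intensity $\sum_xu_t(x)\Pp_x$. In particular, the engulfed set has the law of $C_w$ under $\Pp_{q_t}$.

The event that this set equals a given finite $S$ depends only on the particles in $S\cup\partial^oS$ at time $t$, and on this event none of them stays free. The remaining paths are independent of these particles. Since $K_{\tau_{k+1}}=K\cup S\cup\partial^oS$, the statement holds for $k+1$.

Finally, the intensity of a marked point process on $(\tau_k,\tau_{k+1}]$ is the conditional density of the next time and mark, divided by $\Pp(\tau_{k+1}\ge t\mid\Gcal_{\tau_k})$ \cite[Proposition 3.1]{Jacod}. Here the divisor is $e^{-\nu(\zeta\le t)}$, and the lemma follows.
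\end{proof}

\subsection{Planar percolation estimates}
A circuit \emph{surrounds} a set if the set lies strictly inside it. We use Harris's inequality \cite[Section 2.2]{Grimmett} and the following classical facts.

\begin{lemma}\label{lem:perc}
Site percolation on $\Z^2$ has the following properties.
\begin{enumerate}
\item For $p<p_c$, the probability that the open cluster of $0$ has at least $n$ vertices decays exponentially in $n$.
\item At $p_c$, for all large $r$, the annulus $\Lambda_{2r}\setminus\Lambda_r$ contains an open circuit surrounding $\Lambda_r$ with probability at least $c$. It is crossed by no open path with probability at least $c$.
\item We have $p_c\ge1/2$. In particular $\lambda_c>2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), see \cite[Theorem 3]{AV}. By the Russo--Seymour--Welsh theorem, critical crossing probabilities of rectangles of a fixed shape are bounded away from $0$ and $1$; see \cite{Kesten,Russo} or \cite[Theorem 1.1]{Zeng}. Harris's inequality for four rectangles gives (2). The threshold of the matching lattice equals $1-p_c$ \cite{Russo} and is at most $p_c$. This gives (3), since $\log2>2/3$.
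\end{proof}

Apply (2) in disjoint dyadic annuli. For $p\ge p_c$ it shows that almost surely every box is surrounded by an open circuit. At $p_c$ it shows that all clusters are finite, and that for some $\delta>0$,
\begin{equation}\label{eq:arm}
\Pp_{p_c}(\text{no open circuit in }\Lambda_r\text{ surrounds }0)\le Cr^{-\delta}.
\end{equation}
The set $C_w$ consists of $w$ and at most four open clusters, and $q_t\le1-e^{-\lambda}$. Since $\Ecal_0$ has the law of $C_0$ under $\Pp_{1-e^{-\lambda}}$, Lemma \ref{lem:rates} gives
\begin{equation}\label{eq:finite}
T_I=\infty\quad\text{almost surely, if }\lambda\le\lambda_c.
\end{equation}

\section{Subcritical nonexplosion and the upper bound}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $p=1-e^{-\lambda}$. By Lemma \ref{lem:perc}(1), $\chi=\Ee_p\sum_{x\in C_0}e^{\theta\|x\|_1}$ is finite for some $\theta>0$. Put $Z_t=\sum_{x\in\Ecal_t}e^{\theta\|x\|_1}$, so that $\Ee Z_0=\chi$. Since $\beta_t\le4\lambda$ and $q_t\le p$, Lemma \ref{lem:rates} bounds the drift of $Z_t$ by
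\[
4\lambda\chi\sum_{w\in\partial^o\Ecal_t}e^{\theta\|w\|_1}\le\kappa Z_t,
\qquad\kappa=16\lambda\chi e^\theta.
\]
So $e^{-\kappa t}Z_t$, stopped at $\tau_k$, is a nonnegative supermartingale, and it ever exceeds a level $A$ with probability at most $\chi/A$. Letting $k\to\infty$ and then $A\to\infty$ gives $\sup_{t<T}e^{-\kappa t}Z_t<\infty$ almost surely. Every update increases $Z$ by at least one, so updates cannot accumulate, and $T=\infty$ by \eqref{eq:finite}. Since $e^{\theta R_t}\le Z_t$, we also get $\limsup R_t/t\le\kappa/\theta$.
\end{proof}

\section{Forward speed and the lower bound}\label{sec:speed}
In this section $\lambda>2/3$ is arbitrary until the proof of Theorem \ref{thm:linear}.

\subsection{Concavity and forward increments}
Let $W$ be the first coordinate of a walk started at $0$. For $t<T$ and $n\in\Z$, with the history fixed as before, define
\[
F_t(n)=\Pp(n+W_s>H_{t-s}\text{ for }0\le s\le t),\qquad g_t=F_t(H_t+1).
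\]
The function $F_t$ is nondecreasing and vanishes for $n\le H_t$. Since $K_s\subset\{x_1\le H_s\}$,
\begin{equation}\label{eq:compare}
u_t(x)\ge\lambda F_t(x_1).
\end{equation}
As for $u$, we have $\partial_tF_t(n)=\Delta F_t(n)$ for $n>H_t$ while $H$ is constant. At a jump of $H$, we have $F_t(n)=F_{t-}(n)\one_{\{n>H_t\}}$.

\begin{lemma}\label{lem:concave}
For $t<T$ and $n>H_t$, we have $\Delta F_t(n)\le0$. Consequently $g_t\ge F_t(H_t+k)/k$ for all $k\ge1$, and $g$ is nonincreasing while $H$ is constant.
\end{lemma}

\begin{proof}
The inequality holds for $F_0=\one_{\{n>H_0\}}$. While $H$ is constant, $F$ evolves by the semigroup of the Laplacian with zero boundary condition at $H$. This semigroup commutes with its bounded generator and preserves signs, so $\Delta F\le0$ persists. At a jump of $H$, the values to the right of the new $H$ are unchanged and the value at $H$ is lowered to zero. This cannot increase $\Delta F(n)$ for $n>H$. The two consequences follow from $F_t(H_t)=0$ and $\partial_tg_t=\Delta F_t(H_t+1)$.
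\end{proof}

All vertices of $K_t$ on the line $\{x_1=H_t\}$ belong to $\partial^o\Ecal_t$. Call the two lowest of them the \emph{tips}; if there is only one, it is the only tip. Let $N_t$ count the updates in $(0,t]$ whose arrival site is a tip. Each of them increases $H$, so
\begin{equation}\label{eq:HN}
H_t-H_s\ge N_t-N_s,\qquad s\le t<T.
\end{equation}
Let $\rho_t$ be the sum of $\beta_t(w)$ over the tips for $t<T$, and put $\rho_t=0$ for $t\ge T$. By Lemma \ref{lem:rates}, $N$ has intensity $\rho_{t-}\le8\lambda$.

\begin{lemma}\label{lem:side}
For $t<T$, we have $\rho_t\ge\frac32\lambda g_t$.
\end{lemma}

\begin{proof}
Every tip $w$ has $u_t(w+e_1)\ge\lambda g_t$ by \eqref{eq:compare}. This settles the case of two tips. If $w$ is the only tip, it suffices to show that $u_t(x)\ge\lambda g_t/4$ for $x=w\pm e_2$. These two sites lie outside $K_t$.

Write $H=H_t$, and let $\sigma\le t$ be the time at which the front reached $H$. If $\sigma=0$, then $u_\sigma(x)=\lambda$. Otherwise, concavity of $F_{\sigma-}$ at $H$ gives
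\[
u_\sigma(x)=u_{\sigma-}(x)\ge\lambda F_{\sigma-}(H)\ge\tfrac12\lambda F_{\sigma-}(H+1)=\tfrac12\lambda g_\sigma.
\]
In both cases $u_\sigma(x)\ge\lambda g_t/4$, because $g$ is nonincreasing on $[\sigma,t]$. On this interval $s\mapsto u_s(x)$ is continuous, and between updates
\[
\partial_su_s(x)\ge u_s(x+e_1)-4u_s(x)\ge\lambda g_t-4u_s(x).
\]
Thus $e^{4s}(u_s(x)-\lambda g_t/4)$ is nondecreasing in $s$, and stays nonnegative.
\end{proof}

\subsection{A maximal function of the history}
Fix $1<a<\frac32\lambda$. Choose $\alpha_0\ge1$ large, and then $m\ge1$ large, so that
\begin{equation}\label{eq:gamma}
\gamma_\alpha:=\frac{\alpha}{\alpha+1}\Bigl(\frac m{m+1}\Bigr)^{\alpha+1}>\frac1a
\qquad\text{for }\alpha\in\{\alpha_0,\,2\alpha_0+2\}.
\end{equation}
With a constant $y_0\ge1$ to be fixed in the next lemma, define for all $t\ge0$
\[
\ell_t=y_0\vee\sup_{0\le s\le t}\frac{s}{m+N_t-N_{t-s}}.
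\]
Directly from the definition,
\begin{equation}\label{eq:regular}
\ell_0=y_0,\qquad\ell_{t+s}\le\ell_t+s,\qquad\ell_t\ge\frac m{m+1}\,\ell_{t-}.
\end{equation}
For $y>0$, let $\theta(y)$ be the positive root of $2(\cosh\theta-1)=\theta/y$. Then $\theta(y)\sim1/y$ as $y\to\infty$.

\begin{lemma}\label{lem:barrier}
If $t<T$ and $\ell_t\le y$, then
\begin{equation}\label{eq:barrier}
F_t(H_t+k)\ge1-e^{-\theta(y)(k-m)},\qquad k\ge1.
\end{equation}
If $y_0$ is large enough, then $\rho_t\ge\frac32\lambda g_t\ge a/\ell_t$ for all $t<T$.
\end{lemma}

\begin{proof}
By \eqref{eq:HN} and $\ell_t\le y$, we have $H_{t-s}\le H_t+m-s/y$ for $0\le s\le t$. So $H_t+k+W_s\le H_{t-s}$ implies $-W_s-s/y\ge k-m$. The process $\exp\{\theta(y)(-W_s-s/y)\}$ is a positive martingale started at $1$, and its maximal inequality gives \eqref{eq:barrier}.

Now take $y=\ell_t\ge y_0$ and $k=\lceil\sqrt y\,\rceil$. By Lemma \ref{lem:concave},
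\[
g_t\ge\frac{1-e^{-\theta(y)(k-m)}}{k}=\frac{1-o(1)}{y}\qquad\text{as }y\to\infty.
\]
Since $a<\frac32\lambda$, the second assertion follows from this and Lemma \ref{lem:side}.
\end{proof}

Fix such a $y_0$. The next inequality is deterministic.

\begin{lemma}\label{lem:maximal}
For $\alpha\ge1$ and $t\ge0$,
\[
\gamma_\alpha\int_0^t\ell_{s-}^{\alpha+1}\,dN_s\le\int_0^t\ell_s^\alpha\,ds+y_0^{\alpha+1}N_t.
\]
\end{lemma}

\begin{proof}
Fix $y\ge y_0$ and put $Q_t=\sup_{0\le s\le t}\{s-y(N_t-N_{t-s})\}$. Then $\ell_t>y$ if and only if $Q_t>my$. The function $Q$ starts at $0$, grows at unit speed between jumps of $N$, and is replaced by $(Q-y)_+$ at each jump.

Consider the nonnegative function $(Q-my)_+$, which also starts at $0$. Its total increase on $[0,t]$ is the time spent in $\{\ell>y\}$. It decreases by $y$ at every jump time $s$ of $N$ with $\ell_s>y$. Therefore
\[
y\int_0^t\one_{\{\ell_s>y\}}\,dN_s\le\int_0^t\one_{\{\ell_s>y\}}\,ds.
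\]
Multiplying by $\alpha y^{\alpha-1}$ and integrating over $y\ge y_0$ gives
\[
\frac{\alpha}{\alpha+1}\int_0^t\bigl(\ell_s^{\alpha+1}-y_0^{\alpha+1}\bigr)\,dN_s\le\int_0^t\ell_s^\alpha\,ds.
\]
Now apply the last inequality in \eqref{eq:regular}.
\end{proof}

\subsection{Good times and the linear lower bound}

\begin{lemma}\label{lem:good}
There is a constant $\ell_*<\infty$ such that, almost surely on $\{T=\infty\}$,
\[
\liminf_{t\to\infty}\frac1t\int_0^t\one_{\{\ell_s\le\ell_*\}}\,ds\ge\frac12
\qquad\text{and}\qquad
\liminf_{t\to\infty}\frac{N_t}t\ge\frac a{2\ell_*}.
\]
\end{lemma}

\begin{proof}
Since $\ell_s\le y_0+s$ and $\rho_s\le8\lambda$, the process
$M^{(\alpha)}_t=\int_0^t\ell_{s-}^{\alpha+1}(dN_s-\rho_s\,ds)$
is a square-integrable martingale, and it is constant after $T$. Lemma \ref{lem:maximal} at time $t\wedge T$, together with $\rho_s\ge a/\ell_s$, gives
\begin{equation}\label{eq:key}
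(a\gamma_\alpha-1)\int_0^{t\wedge T}\ell_s^\alpha\,ds\le y_0^{\alpha+1}N_t-\gamma_\alpha M^{(\alpha)}_t.
\end{equation}
The factor on the left is positive for the two exponents in \eqref{eq:gamma}. Taking expectations with $\alpha=2\alpha_0+2$, we obtain
\[
\Ee\bigl[(M^{(\alpha_0)}_t)^2\bigr]\le8\lambda\,\Ee\int_0^{t\wedge T}\ell_s^{2\alpha_0+2}\,ds\le Ct.
\]
A martingale with second moment $O(t)$ is almost surely $o(t)$, by Doob's inequality and Borel--Cantelli along $t=2^k$. Thus $M^{(\alpha_0)}_t=o(t)$, and likewise $N_t=\int_0^t\rho_s\,ds+o(t)$.

On $\{T=\infty\}$, inequality \eqref{eq:key} with $\alpha=\alpha_0$ now gives $\limsup t^{-1}\int_0^t\ell_s^{\alpha_0}\,ds\le C$. The first assertion follows by Markov's inequality. The second follows because $\rho_s\ge a/\ell_*$ whenever $\ell_s\le\ell_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We have $T=\infty$ by Theorem \ref{thm:upper}, and $h_{e_1}(t)\ge N_t$ by \eqref{eq:HN}. Lemma \ref{lem:good} gives the bound in direction $e_1$, and symmetry gives the other three directions.
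\end{proof}

\begin{remark}
In one-dimensional MDLA the front advances at rate $\lambda g_t$ in the present clock \cite[Section 2]{Sly}. Using this in place of Lemma \ref{lem:side}, with $1<a<\lambda$, the same argument gives a positive lower speed for every $\lambda>1$. Sly's theorem also gives the existence of a limiting speed.
\end{remark}

\section{Infinite engulfment above criticality}\label{sec:super}

\begin{lemma}\label{lem:noacc}
If $\lambda>\lambda_c$, then $T=T_I$ almost surely.
\end{lemma}

\begin{proof}
Let absorbed particles continue their walks, with no effect on the aggregate. At each fixed time, the counts of all particles are then independent $\Pois(\lambda)$ variables. Choose $\eta>0$ with $p=1-\exp(-\lambda e^{-4\eta})>p_c$. Let $S_n$ be the set of sites holding a particle, free or not, which does not move during $[n\eta,(n+1)\eta]$. Its law is $\Pp_p$. Almost surely, every $S_n$ therefore contains an infinite self-avoiding path and circuits surrounding every box.

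Suppose that $T<T_I$. Then $0<T<\infty$, so $n\eta<T\le(n+1)\eta$ for some $n\ge0$. Only finitely many particles have been absorbed by time $n\eta$. Choose a box containing their positions at that time, the set $\Ecal_{n\eta}$, and the first vertex of an infinite path in $S_n$. Let $I$ be the union of a circuit in $S_n$ surrounding this box and the part of the path after its last visit to the circuit. The set $I$ is infinite, connected and disjoint from the box. Each of its sites holds a motionless particle which is free at time $n\eta$.

Since updates accumulate at $T$, the aggregate reaches the circuit before $T$. At the first update that meets $I$, all the motionless particles on $I$ are still free, so all of $I$ is engulfed. This contradicts $T<T_I$.
\end{proof}

\section{Explosion at and above criticality}\label{sec:critical}
Throughout this section $\lambda\ge\lambda_c$. By Lemma \ref{lem:perc}(3), the lemmas of Section \ref{sec:speed} apply.

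\subsection{Critical contacts}
The following is a version of \cite[Lemma 6.2]{PWZ}. We use a circuit of maximal area in place of the interface traced there. The exponent $\delta$ is that of \eqref{eq:arm}.

\begin{lemma}\label{lem:contacts}
Let $r$ be a large integer, and let $D\subset\{x_1\le r\}$ be a connected set containing $0$ and a vertex outside $\Lambda_{4r}$. Let $A_z$ be the event that an open path in $\Lambda_{4r}\setminus D$ joins $z$ to $\{x_1>r\}$. Then, uniformly in $D$,
\[
\sum_{z\in\partial^oD}\Pp_{p_c}(A_z)\ge cr^\delta.
\]
\end{lemma}

\begin{proof}
Let $G$ be the event that $\Lambda_{2r}\setminus\Lambda_r$ contains an open circuit surrounding $\Lambda_r$ and that no open path crosses $\Lambda_{4r}\setminus\Lambda_{2r}$. By Lemma \ref{lem:perc}(2) and independence, $\Pp_{p_c}(G)\ge c$. On $G$, the open cluster of such a circuit lies in $\Lambda_{4r}$. Among the circuits in this cluster that surround $\Lambda_r$, let $\Gamma$ enclose the largest area.

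Let $B_z$ be the event that no open circuit in $\Lambda_r(z)$ surrounds $z$. We claim that $B_z$ occurs for every $z\in\Gamma$. Suppose that $\Gamma'$ is such a circuit. Since $\Gamma$ surrounds $\Lambda_r$, it does not fit in $\Lambda_r(z)$. So it has vertices on both sides of $\Gamma'$, and meets $\Gamma'$ in at least two vertices. The plane graph $\Gamma\cup\Gamma'$ is then $2$-connected, and its outer face is bounded by a circuit. This circuit lies in the same cluster, and it encloses both the interior of $\Gamma$ and a neighborhood of $z$. This contradicts the choice of $\Gamma$.

The circuit $\Gamma$ meets $D$, since $D$ is connected and has vertices on both sides of it. It also has a vertex with $x_1>r$, which is not in $D$. Follow $\Gamma$ from that vertex, and let $z\in\partial^oD$ be the last vertex before the first visit to $D$. Then $A_z\cap B_z$ occurs. As $A_z$ is increasing and $B_z$ is decreasing, Harris's inequality and \eqref{eq:arm} give
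\[
c\le\sum_{z\in\partial^oD}\Pp_{p_c}(A_z\cap B_z)\le Cr^{-\delta}\sum_{z\in\partial^oD}\Pp_{p_c}(A_z).\qedhere
\]
\end{proof}

\subsection{The rate of long advances}
Call an integer $n$ \emph{good} if $n<T$ and $\ell_n\le\ell_*+1$. This event belongs to $\Gcal_n$. If $n$ is good, Lemma \ref{lem:barrier} gives
\begin{equation}\label{eq:goodprofile}
F_n(H_n+k)\ge\max\{c,\,1-Ce^{-ck}\},\qquad k\ge1.
\end{equation}

\begin{lemma}\label{lem:advance}
There is a constant $c_0>0$ with the following property. Let $n$ be good and put $V_t=H_t-H_n+1$. During $(n,(n+1)\wedge T)$, updates that multiply $V$ by at least $1+c_0$, or engulf an infinite set, have intensity at least $c_0V_{t-}^{\delta/2}$.
\end{lemma}

\begin{proof}
We bound the rates of Lemma \ref{lem:rates} in the state at a time $t\in[n,n+1]$ with $t<T$. Let $1\le L\le d(x,K_t)$. A walk from $x$ that makes fewer than $L$ jumps in unit time avoids $K_t$ during that time. Thus \eqref{eq:markov} and \eqref{eq:compare} give
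\begin{equation}\label{eq:layer}
u_t(x)\ge\lambda\,\Pp(\Pois(4)<L)\,F_n(x_1-L+1).
\end{equation}
Taking $L=1$ and using \eqref{eq:goodprofile}, we find a constant $b\in(0,1)$ such that
\begin{equation}\label{eq:floor}
u_t(x)\ge q_t(x)\ge b\qquad\text{if }x\notin K_t\text{ and }x_1>H_n.
\end{equation}
Let $U$ be a tip of $K_t$. Updates at $U$ have rate at least $u_t(U+e_1)\ge b$ and increase $V$ by at least one. This proves the bound when $V_t$ is below any fixed constant, so we may assume that $V_t$ is large.

\smallskip\noindent\emph{Contacts outside a thin layer.}
Put
\[
r=\lfloor V_t/10\rfloor,\qquad
L=\Bigl\lceil\frac{\delta\log r}{4\log(1/b)}\Bigr\rceil\le r,\qquad
D=\{x:d(x,K_t)<L\}.
\]
The box $\Lambda_{5r}(U)$ lies in $\{x_1\ge H_n+4r\}$, and in particular does not contain $0$. The set $D$ is connected, contains $U$ and $0$, and lies in $\{x_1\le H_t+r\}$. So Lemma \ref{lem:contacts} applies after translation by $U$. The event $A_z$ now requires an open path in $\Lambda_{4r}(U)\setminus D$ from $z$ to $\{x_1>H_t+r\}$.

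We have $\Pp(\Pois(4)\ge L)\le4^L/L!=o(r^{-3})$. By \eqref{eq:goodprofile} and \eqref{eq:layer}, $u_t\ge(1-r^{-3})\lambda_c$ on $\Lambda_{4r}(U)\setminus D$. Concavity of $1-e^{-u}$ gives $q_t\ge(1-r^{-3})p_c$ there. On this set, $\Pp_{q_t}$ therefore dominates critical percolation in which each open site is independently deleted with probability $r^{-3}$. A path realizing $A_z$ has at most $81r^2$ vertices, so it survives the deletion with probability at least $1/2$. Hence
\begin{equation}\label{eq:contacts}
\sum_{z\in\partial^oD}\Pp_{q_t}(A_z)\ge\frac12\sum_{z\in\partial^oD}\Pp_{p_c}(A_z)\ge cr^\delta.
\end{equation}

\smallskip\noindent\emph{Crossing the layer.}
Only $z\in\Lambda_{4r}(U)$ contribute to \eqref{eq:contacts}. Each such $z$ is at distance $L$ from $K_t$. Choose a shortest path $w,z_1,\ldots,z_L=z$ from $K_t$ to $z$. It lies in $\Lambda_{5r}(U)$, and $w\in\partial^o\Ecal_t$. By \eqref{eq:floor}, $\beta_t(w)\ge u_t(z_1)\ge b$, and the sites $z_1,\ldots,z_{L-1}$ are all open with probability at least $b^{L-1}$. These sites lie in $D$, so their states are independent of $A_z$. Therefore
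\[
\beta_t(w)\,\Pp_{q_t}\bigl(C_w\text{ meets }\{x_1>H_t+r\}\bigr)\ge b^L\,\Pp_{q_t}(A_z).
\]
Each $w$ is at distance $L$ from only $4L$ vertices, and $b^L\ge br^{-\delta/4}$. Summing over $z$, the updates that reach $\{x_1>H_t+r\}$ have total rate at least
\[
\frac{b^L}{4L}\,cr^\delta\ge cV_t^{\delta/2}.
\]
Each of them is infinite or increases $V$ by at least $r+1\ge V_t/10$.
\end{proof}

\subsection{Almost-sure explosion}

\begin{proof}[Proof of Theorems \ref{thm:super} and \ref{thm:critical}]
By Lemma \ref{lem:noacc} and \eqref{eq:finite}, it remains to show that $T<\infty$ almost surely for every $\lambda\ge\lambda_c$.

Work on the event that $n$ is good. For $j\ge0$, put $t_j=n+j/(j+1)$ and
\[
G_j=\{T\le t_j\}\cup\{T>t_j,\ V_{t_j}\ge(1+c_0)^j\}.
\]
The event $G_0$ holds. On $G_j\setminus G_{j+1}$ we have $T>t_{j+1}$, and no update of the kind counted in Lemma \ref{lem:advance} occurs in $(t_j,t_{j+1}]$. Such updates have intensity at least $c_0(1+c_0)^{j\delta/2}$ throughout this interval. Hence, on $G_j$,
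\[
\Pp(G_{j+1}^c\mid\Gcal_{t_j})\le\varepsilon_j:=\exp\Bigl(-\frac{c_0(1+c_0)^{j\delta/2}}{(j+1)(j+2)}\Bigr).
\]
The numbers $\varepsilon_j$ are less than $1$ and summable, so $p_*=\prod_{j\ge0}(1-\varepsilon_j)>0$. If all the $G_j$ occur, then $T\le n+1$, since otherwise $V$ would be bounded on $[n,n+1]$. Thus
\[
\Pp(T<\infty\mid\Gcal_n)\ge p_*\qquad\text{whenever $n$ is good}.
\]

On $\{T=\infty\}$, Lemma \ref{lem:good} gives arbitrarily large times $s$ with $\ell_s\le\ell_*$, and then $\lceil s\rceil$ is good by \eqref{eq:regular}. On the same event, L\'evy's zero--one law gives $\Pp(T<\infty\mid\Gcal_n)\to0$ almost surely. Therefore $\Pp(T=\infty)=0$.
\end{proof}

\end{document}
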